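\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cOne}{\langle c_1\rangle}
\newcommand{\cTwo}{\langle c_2\rangle}
\newcommand{\cmax}{c_1^{\max}}
\newcommand{\Pexp}{\mathcal{P}_{\exp}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bbs}{\mathcal{B}_{bs}}

\title[Jumps and coalescence: global evolution and explosion]{Random jumps and coalescence in the continuum: optimal time horizon, global evolution and explosion}
\author{Claude}
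\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An infinite system of jumping and coalescing point particles in $\R^d$ is studied. Kozitsky and Pilorz constructed the evolution of its sub-Poissonian states on a bounded time interval. Under their assumptions, we extend this evolution up to the blow-up time of a Riccati equation, which does not involve the repulsion potential. If the upper envelope of the coalescence kernel has a finite moment of order $d$, the evolution is shown to be global. For pure coalescence and each $\nu<d$, we construct a smooth kernel with a finite moment of order $\nu$ for which a Poisson state explodes arbitrarily soon after the Riccati time. Thus, global existence fails in general, the exponent $d$ is sharp, and the time horizon is optimal in the absence of jumps.
\end{abstract}
\maketitle

\section{Introduction}

Infinite systems of particles that move at random and merge have been studied since the work of Arratia \cite{Arr}. In the model of Kozitsky and Pilorz \cite{KP}, see also \cite{P}, the particles perform repulsive jumps in $\R^d$, and a pair located at $x,y$ is replaced by one particle at $z$ with intensity $c_1(x,y;z)$. The main result of \cite{KP} says that a sub-Poissonian state evolves into sub-Poissonian states during a bounded time interval. Without coalescence, the corresponding local result of \cite{BKKK} was made global by Bara\'nska and Kozitsky \cite{BK}. With coalescence, we know of no improvement of \cite{KP}. In \cite[Sect.~2.1]{KOP}, the restriction on time is attributed to the method of proof and is expected to be removable.

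We show that the answer depends on the decay of $c_1$. Theorem \ref{T1} gives a longer time horizon for all the kernels admitted in \cite{KP}. Theorem \ref{T2} gives the global evolution, for all sub-Poissonian initial states, under a mild condition on $c_1$ alone. Theorem \ref{T3} shows that some such condition is needed. Although each coalescence removes a particle, a smooth bounded kernel can bring infinitely many particles into a fixed cube in finite time. The same example shows that the moment exponent in Theorem \ref{T2} is optimal, and so is the horizon in Theorem \ref{T1} for pure coalescence.

The existence results rest on estimates for finite systems. The finite approximation follows \cite{BKKK,KP}, and the idea of using positivity to drop loss terms is taken from \cite{BK}. For the global result, the loss by coalescence has to be kept. We average the correlation functions against a slowly varying weight, for which this loss outweighs the gain from short-range coalescences. The weight plays a role similar to that of sublinear functions in coagulation theory \cite{N}. The explosion is produced by an infinite cascade of prescribed reactions. Cascades designed in this spirit were used for other equations in \cite{N,Tao}.

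Section \ref{S2} fixes the notation. Section \ref{S3} contains the model and the three theorems, which are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}.

\section{Preliminaries}\label{S2}

Let $\Gamma$ and $\Gamma_0$ be the sets of locally finite and of finite subsets of $\R^d$, $d\ge1$. The symbol $|\cdot|$ means cardinality for a configuration and the maximum norm for a vector. A function $k$ on $\Gamma_0$ is identified with the sequence of symmetric functions $k^{(n)}$ on $(\R^d)^n$. The Lebesgue--Poisson measure $\lambda$ and the associated pairing are given by
\[
\int_{\Gamma_0}G\,d\lambda=G(\emptyset)+\sum_{n\ge1}\frac1{n!}\int G^{(n)}dx_1\cdots dx_n,
\qquad \langle\!\langle G,k\rangle\!\rangle=\int_{\Gamma_0}Gk\,d\lambda .
\]
Let $\bbs$ consist of the bounded measurable $G$ that vanish outside $\{\eta\subset\Lambda:|\eta|\le N\}$ for some compact $\Lambda$ and some $N$. A state is a probability measure $\mu$ on $\Gamma$. Its correlation function $k_\mu$ is defined by
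\[
\int_\Gamma\ \sum_{\eta\subset\gamma,\ \eta\in\Gamma_0}G(\eta)\,\mu(d\gamma)=\langle\!\langle G,k_\mu\rangle\!\rangle,\qquad G\in\bbs .
\]
The state is sub-Poissonian, written $\mu\in\Pexp$, if $k_\mu(\eta)\le C^{|\eta|}$ for some $C$. Such relations are understood almost everywhere. The Poisson state $\pi_\varrho$ has the correlation function $\prod_{x\in\eta}\varrho(x)$. We use the following result of \cite{KK}, see \cite[Proposition 2.2]{KP}.

\begin{proposition}\label{Pcor}
A function $k$ is the correlation function of a unique $\mu\in\Pexp$ if and only if $k(\emptyset)=1$, $|k(\eta)|\le C^{|\eta|}$ for some $C$, and $\langle\!\langle G,k\rangle\!\rangle\ge0$ for each $G\in\bbs$ such that $\sum_{\xi\subset\eta}G(\xi)\ge0$ for all $\eta\in\Gamma_0$.
\end{proposition}

For $\theta\in\R$, let $\K_\theta$ be the Banach space with the norm $\|k\|_\theta=\esssup_\eta|k(\eta)|e^{-\theta|\eta|}$. It is the dual of $\mathcal G_\theta=L^1(\Gamma_0,e^{\theta|\cdot|}\lambda)$, in which $\bbs$ is dense. For $g\ge0$ on $\R^{2d}$ and $R>0$, we define the upper envelope
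\[
g^{[R]}(X)=\sup\{g(Y):|Y-X|<R\},
\]
which is lower semicontinuous and hence measurable.

\begin{lemma}\label{Lvan}
Let measurable functions $u_n$ on $[0,t_*]$ satisfy $0\le u_n\le C^n$ and $u_n(t)\le Cn\int_0^tu_{n+1}(s)ds$ for all $n\ge1$. Then all $u_n$ vanish.
\end{lemma}
\begin{proof}
After $m$ iterations we have $u_n(t)\le\binom{n+m-1}{m}C^n(C^2t)^m$, which tends to zero as $m\to\infty$ if $t<C^{-2}$. Repeat the argument on consecutive intervals.
\end{proof}

\section{The Results}\label{S3}

The model has the generator
\begin{align*}
(LF)(\gamma)={}&\sum_{\{x,y\}\subset\gamma}\int c_1(x,y;z)\big[F(\gamma\setminus\{x,y\}\cup z)-F(\gamma)\big]dz\\
&+\sum_{x\in\gamma}\int\tilde c_2(x,y;\gamma)\big[F(\gamma\setminus x\cup y)-F(\gamma)\big]dy,
\end{align*}
where $\tilde c_2(x,y;\gamma)=c_2(x-y)\prod_{u\in\gamma\setminus x}e^{-\phi(y-u)}$. The functions $c_1,c_2,\phi$ are nonnegative, and $c_1$ is translation invariant and symmetric in $x,y$. We write
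\[
c_1(x,y;z)=b(x-z,y-z),\qquad a(x-y)=\int c_1(x,y;z)dz .
\]
Throughout the paper we impose the assumptions of \cite{KP}: $\phi$ is bounded, and
\begin{equation}\label{ass}
\cOne:=\|b\|_1,\quad \cmax:=\sup a,\quad \cTwo:=\|c_2\|_1,\quad \langle\phi\rangle:=\|\phi\|_1
\quad\text{are finite.}
\end{equation}
The correlation functions evolve according to
\begin{equation}\label{CP}
\frac{d}{dt}k_t=L^\Delta k_t,\qquad k_t|_{t=0}=k_0.
\end{equation}
The operator $L^\Delta$ is determined by $\mu(LF^\omega)=\int\prod_{x\in\eta}\omega(x)(L^\Delta k_\mu)(\eta)\lambda(d\eta)$, where $F^\omega(\gamma)=\prod_{x\in\gamma}(1+\omega(x))$ and $\omega:\R^d\to(-1,0]$ is continuous with compact support. By \cite[Sect.~3]{KP},
\begin{equation}\label{LD}
\begin{aligned}
(L^\Delta k)(\eta)={}&\frac12\sum_{z\in\eta}\iint c_1(x,y;z)k(\eta\setminus z\cup\{x,y\})dxdy\\
&-\sum_{x\in\eta}\int a(x-y)k(\eta\cup y)dy-\Psi(\eta)k(\eta)\\
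&+\sum_{y\in\eta}\int\tilde c_2(x,y;\eta\setminus y)(Q_yk)(\eta\setminus y\cup x)dx\\
&-\sum_{x\in\eta}\int\tilde c_2(x,y;\eta)(Q_yk)(\eta)dy,
\end{aligned}
\end{equation}
with
\[
\Psi(\eta)=\sum_{\{x,y\}\subset\eta}a(x-y),\qquad
(Q_yk)(\eta)=\int k(\eta\cup\xi)\prod_{u\in\xi}\big(e^{-\phi(y-u)}-1\big)\lambda(d\xi).
\]

\begin{definition}
A solution of \eqref{CP} on $[0,t_*]$ is a continuous map $t\mapsto k_t$ into some $\K_\theta$ such that $k_t=k_0+\int_0^tL^\Delta k_sds$ in $\K_{\theta+1}$. A solution on $[0,T)$ is a solution on each $[0,t_*]$ with $t_*<T$.
\end{definition}

Since $L^\Delta:\K_\theta\to\K_{\theta+1}$ is bounded, such a map is a classical solution in $\K_{\theta+1}$ in the sense of \cite{KP}. If $k_t=k_{\mu_t}$, then $\mu_t(F^\omega)=\mu_0(F^\omega)+\int_0^t\mu_s(LF^\omega)ds$. Set
\[
\beta(\theta)=\tfrac32\cOne e^\theta+2\cTwo\exp(\langle\phi\rangle e^\theta).
\]
We borrow the following facts from \cite[Theorem 3.2, Sect.~4 and Lemma 5.1]{KP}.

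\begin{proposition}\label{Ploc}
Let $\theta<\theta'$. The operator $B=L^\Delta+\Psi:\K_\theta\to\K_{\theta'}$ has norm at most $\beta(\theta)/(e(\theta'-\theta))$. For $0\le t<(\theta'-\theta)/\beta(\theta')$, there are bounded operators $S(t):\K_\theta\to\K_{\theta'}$ such that $S(t)k_0$ solves \eqref{CP}. Each $S(t)$ is the adjoint of a bounded operator $\mathcal G_{\theta'}\to\mathcal G_\theta$.
\end{proposition}

The main result of \cite{KP}, Theorem 3.3 there, states that for $k_{\mu_0}\in\K_\theta$ the solution is a correlation function as long as
\begin{equation}\label{old}
t<\frac{\theta'-\theta}{2\beta(\theta')}.
\end{equation}
For $\varkappa>0$, let $\varkappa_t$ solve
\begin{equation}\label{Ric}
\dot\varkappa_t=\tfrac12\cOne\varkappa_t^2+\cTwo\varkappa_t,\qquad\varkappa_0=\varkappa .
\end{equation}
Its blow-up time is
\[
T(\varkappa)=\int_{\ln\varkappa}^\infty\frac{d\theta}{\frac12\cOne e^\theta+\cTwo}
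=\frac1{\cTwo}\ln\Big(1+\frac{2\cTwo}{\cOne\varkappa}\Big),
\]
which is to be read as $2/(\cOne\varkappa)$ if $\cTwo=0$.

\begin{theorem}\label{T1}
Let $\mu_0\in\Pexp$ and $k_0(\eta):=k_{\mu_0}(\eta)\le C_0\varkappa^{|\eta|}$. Then \eqref{CP} has a unique solution on $[0,T(\varkappa))$. Each $k_t$ is the correlation function of a unique $\mu_t\in\Pexp$, and $k_t(\eta)\le C_0\varkappa_t^{|\eta|}$.
\end{theorem}

The integral formula shows that $T(e^\theta)$ is at least four times the bound in \eqref{old}. If $\cTwo\langle\phi\rangle>0$, the latter is exponentially small in $\varkappa=e^\theta$, whereas $T(\varkappa)\sim2/(\cOne\varkappa)$ as $\varkappa\to\infty$.

\begin{theorem}\label{T2}
Assume that $b\le b_{\rm mom}+b_{\rm rad}+b_{\rm loc}$, where the summands are nonnegative, any of them may be zero, and
\begin{itemize}
\item[(a)] $\int_{\R^{2d}}(1+|X|)^d\,b_{\rm mom}^{[1]}(X)dX<\infty$;
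\item[(b)] $b_{\rm rad}(X)=h(|X|)$ is integrable, with $h$ bounded and nonincreasing;
\item[(c)] $b_{\rm loc}$ has compact support and $\sup_{r>0}r^2\,\mathrm{Leb}\{b_{\rm loc}>r\}<\infty$.
\end{itemize}
Then, for every $\mu_0\in\Pexp$, problem \eqref{CP} with $k_0=k_{\mu_0}$ has a unique solution on $[0,\infty)$, and each $k_t$ is the correlation function of a unique $\mu_t\in\Pexp$.
\end{theorem}

Among the kernels obeying \eqref{ass}, this covers the Gaussian ones, those with $b(X)\le C(1+|X|)^{-2d-\varepsilon}$, and those with compactly supported $b\in L^2$. No smallness and no lower bound on $a$ are required.

\begin{theorem}\label{T3}
Let $c_2=0$. Given $\nu\in[0,d)$, $A>0$, $\varkappa>0$ and $t_*>2/(A\varkappa)$, there exist a density $\varrho:\R^d\to\{0,\varkappa\}$ and a bounded $C^\infty$ kernel $c_1$ satisfying \eqref{ass},
\[
\cOne=A,\qquad \int_{\R^{2d}}(1+|X|)^\nu\,b^{[1]}(X)dX<\infty,
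\]
with the following properties.
\begin{itemize}
\item[(i)] Problem \eqref{CP} with $k_0=k_{\pi_\varrho}$ has no solution on $[0,t_*]$.
\item[(ii)] Start the finite system from the Poisson state with density $\varrho\one_{[-R,R]^d}$. There is a fixed cube $\Delta$ such that, for each $t\ge t_*$, the number of particles in $\Delta$ at time $t$ tends to infinity in probability as $R\to\infty$.
\end{itemize}
\end{theorem}

Hence the exponent $d$ in (a) cannot be lowered. Moreover, for pure coalescence $T(\varkappa)$ is exactly the largest horizon valid for all kernels with a given $\cOne$. We do not claim that the dependence of $T(\varkappa)$ on $\cTwo>0$ is optimal, nor that the restriction on local singularities in (c) is necessary.

\section{Proof of Theorem \ref{T1}}\label{S4}

We first prove uniqueness. Then we reduce existence to an estimate for finite systems, in a form that also serves for Theorem \ref{T2}.

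\subsection{Uniqueness}\label{Suniq}
The difference $u_t$ of two solutions on $[0,t_*]$ is bounded in some $\K_\theta$ and satisfies $u_t=\int_0^te^{-(t-s)\Psi}Bu_sds$. Iterate this identity $m$ times and divide $[\theta,\theta+1]$ into $m$ equal parts. Proposition \ref{Ploc} and $m!\ge(m/e)^m$ give
\[
\|u_t\|_{\theta+1}\le\big(t\beta(\theta+1)\big)^m\sup_{s\le t_*}\|u_s\|_\theta .
\]
Thus $u_t=0$ for $t<1/\beta(\theta+1)$, and by repetition for all $t\le t_*$.

\subsection{Finite systems}
Call $\mu_0\in\Pexp$ \emph{finite} if it is concentrated on $\{|\eta|\le N\}$ for some $N$. This set is invariant, and the total transition rate on it is at most $N^2\cmax+N\cTwo$. Hence $L$ generates a pure jump process on it. The law of this process has a density $p_t\ge0$ with respect to $\lambda$, which solves the forward equation. Its correlation function is $k_t(\eta)=\int p_t(\eta\cup\xi)\lambda(d\xi)$.

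Let $L^1_N$ and $L^\infty_N$ be the spaces of integrable and of bounded functions supported on $\{|\eta|\le N\}$. By \eqref{ass} and \eqref{LD}, $L^\Delta$ is bounded on both. The map $p\mapsto k$ is bounded on $L^1_N$ and, by the definition of $L^\Delta$, transforms the forward equation into \eqref{CP}. Since $k_0\in L^1_N\cap L^\infty_N$, we conclude that $k_t=e^{tL^\Delta}k_0$ is a solution on $[0,\infty)$.

Expanding the product, one finds
\[
(Q_yk_t)(\eta)=\int p_t(\eta\cup\xi)\prod_{u\in\xi}e^{-\phi(y-u)}\lambda(d\xi)\in[0,k_t(\eta)].
\]
Therefore \eqref{LD} yields
\begin{equation}\label{ineq}
\frac d{dt}k_t^{(n)}\le\sum_{i=1}^n\big(\mathcal C_ik_t^{(n+1)}+\mathcal J_ik_t^{(n)}\big).
\end{equation}
Here $\mathcal J_i$ is the operator $(\mathcal Jf)(y)=\int c_2(x-y)f(x)dx$ acting in the $i$-th variable. Likewise, $\mathcal C_i$ produces the $i$-th variable from two variables by
\begin{equation}\label{Cop}
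(\mathcal Cf)(z)=\frac12\iint c_1(x,y;z)f(x,y)dxdy-\int a(z-y)f(z,y)dy .
\end{equation}

\begin{lemma}\label{LRic}
If $\mu_0$ is finite and $k_0(\eta)\le C_0\varkappa^{|\eta|}$, then $k_t(\eta)\le C_0\varkappa_t^{|\eta|}$ for $t<T(\varkappa)$.
\end{lemma}
\begin{proof}
Drop the negative term in \eqref{Cop}. Then $m_n(t)=\|k_t^{(n)}\|_\infty$ satisfies
\[
m_n(t)\le C_0\varkappa^n+n\int_0^t\Big(\tfrac12\cOne m_{n+1}(s)+\cTwo m_n(s)\Big)ds .
\]
By \eqref{Ric}, the functions $C_0\varkappa_t^n$ satisfy this relation with equality. Since $m_n=0$ for $n>N$, the claim follows by downward induction on $n$ and Gronwall's inequality.
\end{proof}

\subsection{Passing to the infinite system}
For a compact $\Lambda$, let $\mu_0^{\Lambda,N}$ be the image of $\mu_0$ under the map that sends $\gamma$ to $\gamma\cap\Lambda$ if $|\gamma\cap\Lambda|\le N$, and to $\emptyset$ otherwise. This state is finite. As $N\to\infty$, its correlation function increases to $k_{\mu_0}(\eta)\one_{\{\eta\subset\Lambda\}}$.

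\begin{lemma}\label{Lred}
Let $t\mapsto\bar\varkappa_t$ be bounded on $[0,t_*]$. Suppose that, for all finite initial states, $k_0(\eta)\le C_0\varkappa^{|\eta|}$ implies $k_t(\eta)\le C_0\bar\varkappa_t^{|\eta|}$ on $[0,t_*]$. Then, for every $\mu_0\in\Pexp$ with $k_{\mu_0}(\eta)\le C_0\varkappa^{|\eta|}$, problem \eqref{CP} has a solution on $[0,t_*]$. It obeys the same bound and consists of correlation functions of states in $\Pexp$.
\end{lemma}
\begin{proof}
Take cubes $\Lambda_j\uparrow\R^d$. Choose $N_j$ so large that the correlation functions $k_0^j$ of $\mu_0^{\Lambda_j,N_j}$ converge to $k_{\mu_0}$ almost everywhere, and let $k_t^j$ be their evolutions. Fix $\theta$ with $e^\theta\ge\max\{\varkappa,\sup\bar\varkappa_t\}$. Then $\|k_t^j\|_\theta\le C_0$ for all $j$ and $t\le t_*$. By dominated convergence, $k_0^j\to k_{\mu_0}$ weak-$*$ in $\K_\theta$.

Suppose that $k_s^j\to k_s$ weak-$*$ in $\K_\theta$ for some $s$. Let $t\le1/(2\beta(\theta+1))$ and $s+t\le t_*$. By uniqueness and Proposition \ref{Ploc},
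\[
k_{s+t}^j=S(t)k_s^j\longrightarrow S(t)k_s=:k_{s+t}
\]
weak-$*$ in $\K_{\theta+1}$. The sequence is bounded in $\K_\theta$, so it also converges weak-$*$ there. The step length does not depend on $s$, and finitely many steps give a solution on $[0,t_*]$. The bound and the conditions of Proposition \ref{Pcor} are preserved under weak-$*$ limits.
\end{proof}

Theorem \ref{T1} follows from subsection \ref{Suniq} and Lemmas \ref{LRic} and \ref{Lred}.

\section{Proof of Theorem \ref{T2}}\label{S5}

We have to verify the hypothesis of Lemma \ref{Lred} for an arbitrary $t_*$. We show that averaging over a large scale makes the quadratic coefficient in \eqref{Ric} as small as we wish. Then we recover pointwise bounds from the averaged ones.

\subsection{Averaging the coalescence term}
For $R\ge1$, let $w$ be the probability density on $\R^d$ proportional to $2^{-|x|/R}$, and let $W$ be the convolution with $w$. Then
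\begin{equation}\label{slow}
w(z)\le2w(x)\qquad\text{whenever }|x-z|\le R.
\end{equation}
For $f\ge0$ on $\R^{2d}$, put $\|f\|_W=\|(W\otimes W)f\|_\infty$.

\begin{lemma}\label{Lav}
Under the assumptions of Theorem \ref{T2}, for each $\delta>0$ there exist $R\ge1$ and $\alpha>0$ such that, for all bounded symmetric $f\ge0$ and all $r\ge1$,
\begin{equation}\label{two}
W\mathcal Cf\le\delta\|f\|_W,\qquad
\mathcal Cf\le\alpha\big(r\|f\|_W+r^{-1}\|f\|_\infty\big).
\end{equation}
\end{lemma}
\begin{proof}
The number $C_d=(\int_{|x|<R}w\,dx)^{-2}$ does not depend on $R$. Every measurable $g\ge0$ satisfies $g\le C_d\,g^{[R]}*(w\otimes w)$. Consequently,
\begin{equation}\label{env}
\int gf\,dX\le C_d\|g^{[R]}\|_1\|f\|_W,
\end{equation}
and the same bound holds for all translates of $g$.

By the symmetry of $c_1$ and $f$,
\[
(W\mathcal Cf)(0)=\frac12\iiint c_1(x,y;z)\big[w(z)-w(x)-w(y)\big]f(x,y)\,dxdydz .
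\]
By \eqref{slow}, the bracket is nonpositive if $|x-z|\le R$ and $|y-z|\le R$. Define
\[
(\mathcal Ag)(x,y)=\int g(x-z,y-z)w(z)dz,\qquad g_R=\mathcal A\big(b\one_{\{|X|>R\}}\big).
\]
Then $(W\mathcal Cf)(0)\le\frac12\int g_Rf\,dX$. In view of \eqref{env} and translation invariance, the first estimate in \eqref{two} follows once we show that $\|g_R^{[R]}\|_1\to0$ as $R\to\infty$. The three summands can be treated separately, and $b_{\rm loc}$ does not contribute for large $R$.

Let $g=b_{\rm rad}\one_{\{|X|>R\}}$. Since $\mathcal Ag$ is an average of translates of $g$,
\[
\|(\mathcal Ag)^{[R]}\|_1\le\|g^{[R]}\|_1\le(4R)^{2d}h(R)+\int_{|X|>2R}h(|X|/2)dX .
\]
Both terms tend to zero, because $h$ is nonincreasing and $b_{\rm rad}$ is integrable.

Let $g=b_{\rm mom}\one_{\{|X|>R\}}$. Then $g\le g^{[1]}*\one_{\{|X|<1\}}$, and hence $\mathcal Ag\le g^{[1]}*E$ with $E=\mathcal A\one_{\{|X|<1\}}$. By \eqref{slow},
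\[
E(x,y)\le2^{d+1}w(x)\one_{\{|x-y|<2\}},\qquad
E^{[R]}(x,y)\le2^{d+2}w(x)\one_{\{|x-y|<4R\}} .
\]
It follows that
\[
\|(\mathcal Ag)^{[R]}\|_1\le\|g^{[1]}\|_1\|E^{[R]}\|_1\le2^{d+2}(8R)^d\int_{|X|>R-1}b_{\rm mom}^{[1]}dX,
\]
which tends to zero by (a). This proves the first estimate and fixes $R$.

For the second one, drop the negative term in \eqref{Cop} and write
\[
b\le g+(b_{\rm loc}-r)_+,\qquad g=b_{\rm mom}+b_{\rm rad}+r\one_{\operatorname{supp}b_{\rm loc}} .
\]
A cube of side $2R$ is covered by finitely many open cubes of side $2$, so $b_{\rm mom}^{[R]}$ is integrable. So is $b_{\rm rad}^{[R]}(X)\le h((|X|-R)_+)$. Thus $\|g^{[R]}\|_1\le Cr$, while $\|(b_{\rm loc}-r)_+\|_1\le C/r$ by (c). It remains to apply \eqref{env}.
\end{proof}

\subsection{The global estimate}

\begin{lemma}\label{Lglob}
Under the assumptions of Theorem \ref{T2}, for all $\varkappa,t_*>0$ there is a bounded function $\bar\varkappa_t$ for which the hypothesis of Lemma \ref{Lred} holds.
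\end{lemma}
\begin{proof}
Choose $\delta>0$ so small that the solution of $\dot y_t=\delta y_t^2+\cTwo y_t$, $y_0=\varkappa$, exists on $[0,t_*]$. Take $R$ and $\alpha$ from Lemma \ref{Lav} and set $r_t=\exp(2\alpha\int_0^ty_sds)$.

Consider a finite initial state. For $n=i+j$, let $m_{i,j}(t)$ be the $L^\infty$ norm of the function obtained by applying $W$ to $j$ of the variables of $k_t^{(n)}$. Apply the same operation to \eqref{ineq}. It preserves the inequality and commutes with the operators $\mathcal J$. In the coalescence terms, use \eqref{two} with the remaining variables frozen. The first estimate applies to the $j$ averaged variables, and the second, with $r=r_s$ at time $s$, to the other $i$. This gives
\begin{multline*}
m_{i,j}(t)\le C_0\varkappa^n+\int_0^t\Big[i\alpha\big(r_sm_{i-1,j+2}(s)+r_s^{-1}m_{i+1,j}(s)\big)\\
+j\delta\,m_{i,j+1}(s)+n\cTwo m_{i,j}(s)\Big]ds,
\end{multline*}
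where the first term in the integrand is absent for $i=0$.

Substitute $\bar m_{i,j}=C_0r^iy^{i+j}$ for $m_{i,j}$. The integrand becomes
\[
\big(2i\alpha y+j\delta y+n\cTwo\big)\bar m_{i,j}\le\big(2i\alpha y+n\delta y+n\cTwo\big)\bar m_{i,j}=\frac d{dt}\bar m_{i,j}.
\]
Since $m_{i,j}=0$ for $i+j>N$, downward induction on $i+j$ and Gronwall's inequality give $m_{i,j}\le\bar m_{i,j}$. For $j=0$, this is the required bound with $\bar\varkappa_t=r_ty_t$.
\end{proof}

Theorem \ref{T2} follows from subsection \ref{Suniq} and Lemmas \ref{Lred} and \ref{Lglob}.

\section{Proof of Theorem \ref{T3}}\label{S6}

A dilation of space changes $\varkappa$ and preserves $\varkappa\cOne$. Multiplying $c_1$ by a constant rescales time. Hence it suffices to construct, for each $\varepsilon\in(0,1)$, an example with some $\varkappa$ such that
\begin{equation}\label{goal}
\varkappa\cOne\le2+2\varepsilon,\qquad t_*=1+\varepsilon .
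\end{equation}
The particles will sit near sites labeled by the vertices of finite trees, and coalescence will move them towards the roots. All the roots are placed at the origin. Since $c_1$ is translation invariant, we have to exclude unintended coalescences; this is done in subsections \ref{Ssites} and \ref{Skernel}. In subsection \ref{Sfirst}, we show that the density at the leaves follows $\varkappa/(1-t)$ almost up to time $1$. In subsection \ref{Scascade}, the resulting high density starts a cascade that lasts for a time less than $\varepsilon$.

\subsection{Sites and rules}\label{Ssites}
Fix an integer $M\ge1$ with $\nu(M+1)<dM$. The integers $q\ge64$ and $K\ge2$ will be chosen later. Consider the group
\[
\mathbb G=\Z^K\oplus\bigoplus_{j\ge1}\big(\Z^{2M}\oplus\Z^{M+1}\big),
\]
and let $e_1,\dots,e_K$ be the standard basis of $\Z^K$. Write each $l\ge1$ as $l=(j-1)M+m$ with $1\le m\le M$. Label the standard basis of the $j$-th copy of $\Z^{2M}$ by $f_l^+,f_l^-$ with these $l$. In the $j$-th copy of $\Z^{M+1}$, put
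\[
\xi_l^\pm=\big(1,\pm m,(\pm m)^2,\dots,(\pm m)^M\big).
\]
By the Vandermonde formula, any $M+1$ of the vectors $\xi_l^\pm$ in one copy are linearly independent. For signs $\tau,\sigma$ and $p\in\{1,\dots,q\}$, set
\[
g_l(\tau,\sigma,p)=\sigma f_l^\tau+p\,\xi_l^\sigma .
\]

For each $J\ge1$ we define a tree, in which every vertex $v$ has a level, a sign and a position $[v]\in\mathbb G$. The root $o_J$ has level $J$, sign $+$ and position $0$. A vertex $v$ of level $l\ge1$ and sign $\tau$ has $2q$ children $v(\sigma,p)$. The child $v(\sigma,p)$ has level $l-1$, sign $\sigma$ and position $[v]+g_l(\tau,\sigma,p)$. The vertices of level $0$ are the leaves.

A \emph{site} is an element $[v]+\zeta$, where $v$ is a vertex of one of the trees and $\zeta\in\{-1,0,1\}^K$. We write $\|\zeta\|$ for the number of nonzero coordinates of $\zeta$. The \emph{rules} of level $0$ are the $K$ pairs $(e_i,-e_i)$. The rules of level $l\ge1$ are the $2q^2$ pairs $(g_l(\tau,+,p),g_l(\tau,-,p'))$.

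\begin{lemma}\label{Lsites}
The vertices other than roots have distinct nonzero positions. Suppose that two sites satisfy $\mathsf s-\mathsf s'=g-g'$ for a rule $(g,g')$. Then
\[
\mathsf s=[v]+\zeta+g,\qquad \mathsf s'=[v]+\zeta+g'
\]
for a site $[v]+\zeta$. For the rule $(e_i,-e_i)$, one has $\zeta_i=0$. For the rule $(g_l(\tau,+,p),g_l(\tau,-,p'))$, the vertex $v$ has level $l$ and sign $\tau$, so that $\mathsf s=[v(+,p)]+\zeta$ and $\mathsf s'=[v(-,p')]+\zeta$.
\end{lemma}
\begin{proof}
Call the component of a position in $\Z f_i^+\oplus\Z f_i^-$ its $i$-th tag. It equals $\sigma f_i^\tau$ if the path from the root to the vertex goes from level $i$ with sign $\tau$ to level $i-1$ with sign $\sigma$. If there is no step between these levels, the tag is zero. Thus the tags of a non-root vertex determine its tree, its level and the signs along its path. The numbers $p$ along the path are then determined by linear independence. This proves the first claim, and the claim for level $0$ follows from it.

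For a rule of level $l\ge1$, the two sites have the same $\zeta$, and their vertices satisfy
\[
[v']-[v'']=2f_l^\tau+p\,\xi_l^+-p'\xi_l^- .
\]
Their $l$-th tags must be $f_l^\tau$ and $-f_l^\tau$. So both paths have sign $\tau$ at level $l$, and their signs at level $l-1$ are $+$ and $-$, respectively. The tags with $i>l$ coincide, so the paths lie in the same tree and have the same signs down to level $l$. If $l\ge2$, the $(l-1)$-th tags coincide as well. They belong to $\{0,\pm f_{l-1}^+\}$ and to $\{0,\pm f_{l-1}^-\}$, respectively, and hence vanish. In all cases, therefore, $v'$ and $v''$ have level $l-1$.

Let $p_i',p_i''$ be the numbers used by the two paths on leaving level $i$. For $i>l$, let $\sigma_i$ be the common sign chosen in that step. Then
\[
\sum_{i>l}(p_i'-p_i'')\xi_i^{\sigma_i}+(p_l'-p)\xi_l^+-(p_l''-p')\xi_l^-=0 .
\]
At most $M+1$ of these vectors lie in each copy of $\Z^{M+1}$, so all the coefficients vanish. Hence $v'=v(+,p)$ and $v''=v(-,p')$ for a common $v$.
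\end{proof}

Next we map $\mathbb G$ to $\R^d$. Consider signed sums of at most four terms, each a site or a member of a rule. Their coordinates are bounded in absolute value by $4$ in $\Z^K$ and in the copies of $\Z^{2M}$, and by $4qM^{M+1}$ in the copies of $\Z^{M+1}$.

Assign $\Z^K$ to the first axis of $\R^d$, and the $j$-th summand $\Z^{2M}\oplus\Z^{M+1}$ to the axis with number $j$ modulo $d$. List the basis vectors assigned to a given axis in the order of the summands, and let $B_1,B_2,\dots$ be the above bounds for their coordinates. Send the $n$-th of them to the unit vector of this axis multiplied by $20\prod_{i<n}(B_i+1)$. This defines a homomorphism $\iota:\mathbb G\to20\Z^d$. Since
\[
\sum_{m<n}B_m\prod_{i<m}(B_i+1)=\prod_{i<n}(B_i+1)-1,
\]
we have
\begin{equation}\label{sep}
|\iota g|\ge20\quad\text{for every nonzero signed sum $g$ as above.}
\end{equation}
Each summand with $j\ge1$ contributes a factor at most $C_Mq^{M+1}$ to these products, where $C_M$ depends only on $M$. Therefore
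\begin{equation}\label{range}
|\iota g_l(\tau,\sigma,p)|\le C\,(C_Mq^{M+1})^{l/(Md)},
\end{equation}
with $C$ independent of $l$.

\subsection{The kernel and the initial state}\label{Skernel}
Let $\psi$ be a smooth probability density supported in $[-1,1]^d$. Let $\chi$ be smooth, with $\one_{[-7,7]^d}\le\chi\le\one_{[-8,8]^d}$. Put $\psi_0=\chi_0=K^d\psi(K\,\cdot)$, and put $\psi_l=2^{ld}\psi(2^l\,\cdot)$, $\chi_l=\chi$ for $l\ge1$. Define $b=\sum_{l\ge0}b_l$ by
\begin{equation}\label{bl}
b_l(x,y)=a_l\sum_{(g,g')}\big[\psi_l(x-\iota g)\chi_l(y-\iota g')+\psi_l(y-\iota g)\chi_l(x-\iota g')\big],
\end{equation}
where the sum is over the rules of level $l$. We take $a_0=1/(K\varkappa)$, so that $\varkappa\|b_0\|_1=2$.

The other rates involve two parameters, $H_1\ge1$ and $H_0\ge4H_1$. Set $t_0=1-1/H_0$ and, for $l\ge1$,
\begin{equation}\label{par}
t_l=t_{l-1}+\varepsilon2^{-l},\qquad n_l=\varkappa H_1(q/4)^{l-1},\qquad a_l=\frac{2^{l+1}n_l}{\varepsilon P_l^2},
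\end{equation}
where $P_1=\varkappa H_0/4$ and $P_l=n_l$ for $l\ge2$. Then $t_l<t_*$, $n_l\le P_l$, and
\[
\varkappa a_1=\frac{64H_1}{\varepsilon H_0^2},\qquad
\varkappa a_l=\frac4{\varepsilon H_1}\Big(\frac8q\Big)^{l-1}\ \ (l\ge2),\qquad
\|b_l\|_1=4q^2a_l\|\chi\|_1\ \ (l\ge1).
\]

The parameters are chosen in the following order. By \eqref{range}, both $\|b_l\|_\infty$ and $\int(1+|X|)^\nu b_l^{[1]}dX$ are at most
\[
C\Big[2^{d+3}q^{-1}(C_Mq^{M+1})^{\nu/(Md)}\Big]^l,
\]
with $C$ independent of $l$. Since $\nu(M+1)<dM$, we can fix $q$ so that the bracket is less than $1$. Then $b$ is bounded and has the required moment, whatever the other parameters are. It is smooth, since the sum defining it is locally finite by \eqref{sep}.

Next we fix $H_1$, and then $H_0$, so large that
\begin{equation}\label{small}
\varkappa\sum_{l\ge2}\|b_l\|_1\le\varepsilon,\qquad
\vartheta:=\varkappa\|b_1\|_1\le\min\Big\{\varepsilon,\frac1{1000H_0}\Big\}.
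\end{equation}
These quantities do not depend on $K$ or $\varkappa$, and \eqref{goal} follows. Finally,
\[
\cmax\le2Ka_0\|\psi_0\|_\infty+4q^2\sum_{l\ge1}a_l=\frac{C(K)}{\varkappa}.
\]
We choose $\varkappa=\varkappa(K)\ge100$ so that $\cmax\le1/K$. Thus \eqref{ass} holds. The number $K$ will be fixed in Lemma \ref{Lfirst}.

To a non-root vertex $v$ of level $l$ we attach the \emph{cells}
\[
D(v,\zeta)=\big\{x:\ |x-\iota([v]+\zeta)|\le3-\|\zeta\|/K-2^{-l}\big\}.
\]
All the roots share the cells given by this formula without the term $2^{-l}$. Let $\Delta=[-3,3]^d$ be the root cell with $\zeta=0$, and let $D$ be the union of all cells. The cells of distinct sites are disjoint by \eqref{sep}. We put $\varrho=\varkappa$ on the cubes $\iota([v]+\zeta)+[-1,1]^d\subset D(v,\zeta)$, for all leaves $v$ and all $\zeta$, and $\varrho=0$ elsewhere.

Suppose that $x,y\in D$ belong to the cells of sites $\mathsf s,\mathsf s'$, and that $c_1(x,y;z)>0$. Up to interchanging $x$ and $y$, we have $\psi_l(x-z-\iota g)\chi_l(y-z-\iota g')>0$ for a rule $(g,g')$ of some level $l$. Then $|\iota(\mathsf s-\mathsf s'-g+g')|\le3+3+1+8<20$. By \eqref{sep}, the two sites are as in Lemma \ref{Lsites}.

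Moreover, $z-\iota([v]+\zeta)$ differs from $x-\iota\mathsf s$ by at most $1/K$ if $l=0$, and by at most $2^{-l}$ if $l\ge1$. Hence $z\in D(v,\zeta)$. If $l\ge1$ and $x,y$ are any points of these two cells, then $\chi(y-z-\iota g')=1$ whenever $\psi_l(x-z-\iota g)>0$. So every such pair coalesces at rate exactly $a_l$.

For a vertex $v$ of positive level, let $U(v)$ be the union of the cells of its proper descendants. We have shown the following.
\begin{itemize}
\item[(D1)] A configuration contained in $D$ remains in $D$.
\item[(D2)] In such a configuration, the particles in $U(v)$ coalesce only with each other, and no particle enters $U(v)$ from outside. They form an autonomous system. For our Poisson initial state, the systems in disjoint sets $U(v)$ are independent.
\item[(D3)] If $v$ has level $l$, a particle in $D(v(\sigma,p),0)$ coalesces at rate $a_l$ with each particle in $\bigcup_{p'}D(v(-\sigma,p'),0)$, and with no other. The product lies in $D(v,0)$. The particles in $\Delta$ never coalesce.
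\end{itemize}

The system in $U(v)$ starts with a Poisson number of particles. Its correlation functions are the increasing limits, as $N\to\infty$, of those obtained from the truncations $\mu_0^{\Lambda,N}$. They are integrable, because the number of particles does not increase. By monotone convergence, they inherit the integral form of \eqref{CP} and the upper bounds valid for finite states.

\subsection{The first stage}\label{Sfirst}

\begin{lemma}\label{Lfirst}
If $K$ is large enough, then for every leaf $v$ the cell $D(v,0)$ contains at least $2P_1=\varkappa H_0/2$ particles at time $t_0$ with probability at least $15/16$.
\end{lemma}
\begin{proof}
Let $\bar v$ be the parent of $v$, and let $k_t$ be the correlation function of the system in $U=U(\bar v)$. For configurations in $U$, the gain term in \eqref{LD} involves only $b_0$, and the loss terms involve only $b_0+b_1$. Since $\|b_0\|_1=2/\varkappa$, the proof of Lemma \ref{LRic}, with the suprema restricted to $U$, gives
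\begin{equation}\label{up}
k_t^{(n)}\le\varkappa^n(1-t)^{-n}\quad\text{on }U^n,\qquad t\le t_0 .
\end{equation}

For a lower bound, let $0\le j\le K/2$ and set
\[
A_j=\bigcup_{\|\zeta\|\le j}\Big\{x:\ |x-\iota([v]+\zeta)|\le\frac12+\frac jK\Big\}.
\]
These sets increase with $j$, and $\varrho=\varkappa$ on them. Let $1\le n\le K/2$ and $z\in A_{n-1}$. The label $\zeta$ of $z$ has at least $K-n$ zero coordinates. For each such coordinate $i$, the rule $(e_i,-e_i)$ produces $z$ only from pairs in $A_n$. Hence
\[
\frac12\iint_{A_n^2}c_1(x,y;z)dxdy\ge\frac{1-n/K}{\varkappa}.
\]
On the other hand, this rule can remove $z$ only if $\zeta_i\ne0$, and then through only one of its two terms in \eqref{bl}. Hence
\[
\int_Ua(z-y)dy\le na_0+\|b_1\|_1=\frac{n/K+\vartheta}{\varkappa}.
\]
Also, $\Psi(\eta)\le n^2/K$ for $|\eta|=n$. Define
\[
\delta_n(t)=(1-t)^{-n}-\varkappa^{-n}\min_v\ \essinf_{A_{n-1}^n}k_t^{(n)} .
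\]
The minimum over the leaves involves finitely many cases up to translation. By \eqref{up} and \eqref{CP}, $\delta_n$ is continuous on $[0,t_0]$ with values in $[0,H_0^n]$. Insert the last three estimates and \eqref{up} into the integral form of \eqref{CP}. Since $(1-t)^{-n}=1+n\int_0^t(1-s)^{-n-1}ds$, we obtain
\[
\delta_n(t)\le n\int_0^t\big[\delta_{n+1}(s)+\vartheta(1-s)^{-n-1}\big]ds+\frac{3n^2H_0^{n+1}}K .
\]
By Fatou's lemma, the functions $\bar\delta_n=\limsup_{K\to\infty}\delta_n$ satisfy this inequality without the last term, for all $n\ge1$. The functions $n\vartheta t(1-t)^{-n-1}$ satisfy the corresponding equality. Lemma \ref{Lvan}, applied to the positive parts of the differences, and \eqref{small} yield
\[
\bar\delta_1(t_0)\le\vartheta H_0^2\le H_0/1000 .
\]
Fix $K$ so large that $\delta_1(t_0)\le H_0/500$.

Let $Y$ be the number of particles at time $t_0$ in the unit cube $A_0\subset D(v,0)$, and let $m=\varkappa H_0\ge100$. We have $(1-1/500)m\le\mathbb EY\le m$, and $\mathbb EY(Y-1)\le m^2$ by \eqref{up}. Thus $\mathbb E(Y-m)^2\le m^2/250+m$, and
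\[
\mathbb P(Y<m/2)\le\frac4{250}+\frac4m<\frac1{16}.\qedhere
\]
\end{proof}

\subsection{The cascade}\label{Scascade}
Let $v$ have level $l\ge1$. Denote by $X_v^\pm(t)$ the number of particles in $\bigcup_pD(v(\pm,p),0)$, and by $Z_v(t)$ the number of coalescences between these two groups up to time $t$. By (D3), the counting process $Z_v$ has intensity $a_lX_v^+X_v^-$, and both sums $X_v^\pm+Z_v$ are nondecreasing. Call $v$ \emph{good} if $Z_v(t_l)\ge n_l$. This event depends only on the system in $U(v)$.

\begin{lemma}\label{Lgood}
Each vertex of positive level is good with probability at least $3/4$.
\end{lemma}
\begin{proof}
We use induction on the level $l$. Let $E_v$ be the event that
\[
X_v^\sigma(t_{l-1})+Z_v(t_{l-1})\ge2P_l\qquad\text{for both signs }\sigma .
\]
We claim that $\mathbb P(E_v)\ge7/8$. For $l=1$, this follows from Lemma \ref{Lfirst}.

For $l\ge2$, every particle that has entered one of the two groups is either still there or has been used in a coalescence counted by $Z_v$. Hence $X_v^\sigma+Z_v\ge\sum_pZ_{v(\sigma,p)}$. Since $qn_{l-1}/2=2P_l$, the event $E_v$ occurs if at least half of the children of each sign are good. By (D2) and the induction hypothesis, the children are good independently, each with probability at least $3/4$. By Chebyshev's inequality, more than half of the children of a given sign fail with probability at most $4/q\le1/16$. This proves the claim.

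On $E_v$, after time $t_{l-1}$ and as long as $Z_v<n_l$, we have $X_v^\pm\ge2P_l-n_l\ge P_l$. So the intensity of $Z_v$ is at least $a_lP_l^2$. By \eqref{par}, $a_lP_l^2(t_l-t_{l-1})=2n_l$. Let $\Pi$ be a Poisson variable with mean $2n_l$. Comparison with a Poisson process gives
\[
\mathbb P\big(Z_v(t_l)<n_l\mid E_v\big)\le\mathbb P(\Pi<n_l)\le\frac2{n_l}\le\frac18 .
\]
Together with the claim, this completes the induction.
\end{proof}

\subsection{The proof of Theorem \ref{T3}}
For large $R$, the cube $[-R,R]^d$ contains $U(o_1),\dots,U(o_{J_R})$, where $J_R\to\infty$ as $R\to\infty$. By (D2) and Lemma \ref{Lgood}, the corresponding roots are good independently, each with probability at least $3/4$. A good root $o_J$ puts at least $n_J$ particles into $\Delta$ before time $t_*$, and they stay there by (D3). Therefore, for $m\le J_R$ and $t\ge t_*$, the probability that $\Delta$ contains fewer than $n_m$ particles at time $t$ is at most $4^{-(J_R-m+1)}$. Since $n_m\to\infty$, this proves (ii).

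To prove (i), suppose that $k_t$ is a solution on $[0,t_*]$ with $k_0=k_{\pi_\varrho}$. Fix $J$, and let $k_t'$ be the correlation function of the system started from the Poisson state with density $\varrho\one_{U(o_J)}$. This system uses only the bounded, compactly supported kernel $b_0+\dots+b_J$. By Lemma \ref{Lglob}, $k_t'(\eta)\le C^{|\eta|}$ on $[0,t_*]$ for some $C$. Set
\[
\Sigma=\{\eta\in\Gamma_0:\ \eta\not\subset D\ \text{ or }\ \eta\subset U(o_J)\}.
\]
The functions $k_0$ and $k_0'$ agree on $\Sigma$. By (D1) and (D2), for $\eta\in\Sigma$ the right-hand side of \eqref{LD} involves only configurations in $\Sigma$. Let $u_n(t)$ be the essential supremum of $|k_t-k_t'|$ over the $n$-point configurations in $\Sigma$. Using the integrating factor $e^{t\Psi}$, we get
\[
u_n(t)\le\tfrac32\cOne\,n\int_0^tu_{n+1}(s)ds .
\]
By Lemma \ref{Lvan}, $k_t=k_t'$ on $\Sigma$.

It follows that $\mathbb E\,X_{o_J}^+(s)X_{o_J}^-(s)$ is the integral of $k_s^{(2)}$ over a set of measure at most $(6^dq)^2$. By Lemma \ref{Lgood},
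\[
\tfrac34n_J\le\mathbb EZ_{o_J}(t_*)=a_J\int_0^{t_*}\mathbb E\,X_{o_J}^+(s)X_{o_J}^-(s)\,ds
\le a_Jt_*(6^dq)^2\sup_{s\le t_*}\|k_s^{(2)}\|_\infty .
\]
As $J\to\infty$, the left-hand side tends to infinity and the right-hand side tends to zero. This contradiction proves (i). \qed

\begin{thebibliography}{9}

\bibitem{Arr} R. A. Arratia, \emph{Coalescing Brownian motions on the line}, Ph.D. thesis, University of Wisconsin, Madison, 1979.

\bibitem{BK} J. Bara\'nska and Yu. Kozitsky, The global evolution of states of a continuum Kawasaki model with repulsion, arXiv:1603.08234.

\bibitem{BKKK} C. Berns, Yu. Kondratiev, Yu. Kozitsky and O. Kutoviy, Kawasaki dynamics in continuum: micro- and mesoscopic descriptions, \emph{J. Dynam. Differential Equations} \textbf{25} (2013), 1027--1056.

\bibitem{KK} Yu. Kondratiev and T. Kuna, Harmonic analysis on configuration space I. General theory, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} \textbf{5} (2002), 201--233.

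\bibitem{KOP} Yu. Kozitsky, I. Omelyan and K. Pilorz, Jumps and coalescence in the continuum: a numerical study, arXiv:2007.13568.

\bibitem{KP} Yu. Kozitsky and K. Pilorz, Random jumps and coalescence in the continuum: evolution of states of an infinite system, arXiv:1807.07310.

\bibitem{N} J. R. Norris, Smoluchowski's coagulation equation: uniqueness, nonuniqueness and a hydrodynamic limit for the stochastic coalescent, \emph{Ann. Appl. Probab.} \textbf{9} (1999), 78--109.

\bibitem{P} K. Pilorz, A kinetic equation for repulsive coalescing random jumps in continuum, arXiv:1509.06015.

\bibitem{Tao} T. Tao, Finite time blowup for an averaged three-dimensional Navier--Stokes equation, \emph{J. Amer. Math. Soc.} \textbf{29} (2016), 601--674.

\end{thebibliography}

\end{document}
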